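\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\newcommand{\unit}{{\bf 1}}

\begin{document}

\title[Monotone Borel functional calculus]{A short proof of the characterization of monotone Borel functional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study monotone supercongruent maps on the positive cone of an
infinite-dimensional factor. Nagisa and Watatani proved that these are exactly
the maps $a\mapsto f(a)$, where $f$ is non-negative, is operator monotone on
$(0,\infty)$, and may jump upwards at the origin. We give a short
self-contained proof of both implications. The function $f$ is recovered by a
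single comparison along a geometric partition of the spectrum, which treats
invertible and non-invertible operators at once and needs no continuity
property of the map.
\end{abstract}

\maketitle

\section{Introduction}
We study when a non-linear map on the positive cone of a factor is a functional
calculus. The theory of non-linear positive maps on $C^*$-algebras goes back to
Ando-Choi \cite{A-C} and Arveson \cite{Ar}, who treated the completely positive
case. Kubo-Ando \cite{K-A} described operator means by operator monotone
functions, starting from monotonicity, the transformer inequality and continuity
from above. Chansangiam-Lewkeeratiyutkul \cite{C-L} weakened the last of these
axioms. Hansen-Moslehian-Najafi \cite{H-M-N} showed that a map of Jensen-type
is the functional calculus by an operator convex function on an open interval.

Nagisa-Watatani \cite{N-W} considered maps $\varphi:M^+\to M^+$ on the positive
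cone of an infinite-dimensional factor $M$, with no continuity assumption. They
require only that $\varphi$ is {\it monotone}, that is, order preserving, and
{\it supercongruent}, that is, $c\varphi(a)c\le\varphi(cac)$ for positive
contractions $c$. Both $a\mapsto a^{1/2}$ and the map sending $a$ to its range
projection have these properties. Their main theorem \cite[Theorem 4.2]{N-W}
says that such maps are precisely the Borel functional calculi by non-negative
functions $f$ which are continuous and operator monotone on $(0,\infty)$ and
satisfy $f(0)\le f(0+)$. Our numbering and our account of \cite{N-W} follow its
arXiv version.

The proof in \cite{N-W}, the only one we know of, has several stages. Operators
with finite spectrum come first. Geometric operator means are then used to show
that $\varphi$ is norm continuous from below and from above at invertible
elements, which settles the invertible case. The non-invertible case takes a
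second approximation, a convergence argument in the weak operator topology, and
a proof that $a\mapsto f(a)$ is normal. For the converse, a multiple of the
range projection is split off and studied separately, and Hansen's inequality
\cite{H} is quoted for the continuous part.

In this paper we shall replace all the stages of the direct implication by one
estimate. For $q>1$ we cut $[0,\infty)$ into the point $0$ and the intervals
$[q^n,q^{n+1})$, $n\in\mathbb Z$. On each piece the hypotheses give at once
\[ q^{-1}f(a)\le\varphi(a)\le qf(a), \]
and it remains to let $q$ tend to $1$. The point is that multiplication by $q$
fixes the origin, so a jump of $f$ there does no harm. For the same reason a
multiplicative perturbation proves Hansen's inequality in a few lines for
functions with a jump, and this gives the converse. We use only the spectral
theorem and the existence of matrix subalgebras in $M$. In particular we use
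neither operator means nor L\"owner's integral representation.

Several ideas are borrowed. The opening step, that $\varphi(a)$ commutes with
the projections commuting with $a$, is an argument of Kubo-Ando \cite{K-A}, and
the proof in \cite{N-W} opens with it too. Comparison with step functions of
$a$ occurs in \cite{K-A}, \cite{H-M-N} and \cite{N-W}. Dominating a block
matrix by a block diagonal one is the method of Hansen \cite{H}. Measuring
errors by ratios is the idea of Thompson's metric \cite{T}, for which order
preserving subhomogeneous maps are known to be non-expansive; see \cite{L-N}.
Our contribution is the way these are combined to shorten the proof.

\section{Operator monotone functions with a jump at the origin}
In this section we fix the terminology and prove the lemma needed for the
converse implication. Maps are not assumed to be linear.

\begin{definition} \rm
Let $M$ be a von Neumann algebra with positive cone $M^+$. Following
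\cite{N-W}, we call a map $\varphi:M^+\to M^+$
\begin{enumerate}
\item[$(1)$] {\it monotone} if $\varphi(a)\le\varphi(b)$ whenever $0\le a\le b$;
\item[$(2)$] {\it supercongruent} if $c\varphi(a)c\le\varphi(cac)$ whenever
$a\ge0$ and $0\le c\le\unit$.
\end{enumerate}
We call $\varphi$ {\it normal} if it preserves suprema of bounded increasing
nets, and {\it concave} if
$\lambda\varphi(a)+(1-\lambda)\varphi(b)\le\varphi(\lambda a+(1-\lambda)b)$ for
$a,b\in M^+$ and $0\le\lambda\le1$.
\end{definition}

An increasing function $f:[0,\infty)\to[0,\infty)$ is Borel and is bounded on
bounded sets. Hence the Borel functional calculus $f(a)\in M^+$ is defined for
every $a\in M^+$. Recall that $g_n(a)\to g(a)$ strongly if the Borel functions
$g_n$ are uniformly bounded on $\sigma(a)$ and tend to $g$ pointwise
\cite[2.20]{S-Z}.

\begin{definition} \rm
A continuous real function $f$ on $(0,\infty)$ is {\it operator monotone} if
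$f(a)\le f(b)$ for all positive definite matrices $a\le b$ of every order.
\end{definition}

It is classical \cite{B-S} that the inequality then holds for invertible
positive operators $a\le b$ on any Hilbert space, so the two usual definitions
agree. We recall the reason. Let $\alpha\unit\le a\le b\le\beta\unit$ with
$\alpha>0$. For a projection $e$ of finite rank, put $a_e=eae+\alpha(\unit-e)$
and $b_e=ebe+\alpha(\unit-e)$. The matrix case gives $f(a_e)\le f(b_e)$. As
$e\uparrow\unit$ we have $a_e\to a$ and $b_e\to b$ strongly. Uniform
approximation of $f$ by polynomials on $[\alpha,\beta]$ shows that
$f(a_e)\to f(a)$ and $f(b_e)\to f(b)$ strongly.

The next lemma is well known for $f$ continuous at $0$, in which case (2) is a
form of Hansen's inequality \cite{H}. We write $f(0+)=\lim_{t\downarrow0}f(t)$.

\begin{lemma}\label{jump}
Let $f:[0,\infty)\to[0,\infty)$ be continuous and operator monotone on
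$(0,\infty)$, with $f(0)\le f(0+)$. Let $H$ and $K$ be Hilbert spaces. Then the
following hold:
\begin{enumerate}
\item[$(1)$] $f(a)\le f(b)$ whenever $0\le a\le b$ in $B(K)$.
\item[$(2)$] $v^*f(x)v\le f(v^*xv)$ for every $x\in B(K)^+$ and every isometry
$v:H\to K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $k=f(0+)-f(0)\ge0$. Letting $n\to\infty$ in
$f(a+\frac1n\unit)\le f(b+\frac1n\unit)$, we get
\[ f(a)+k\chi_{\{0\}}(a)\le f(b)+k\chi_{\{0\}}(b). \]
Since ${\rm Ker}\,b\subset{\rm Ker}\,a$, we have
$\chi_{\{0\}}(b)\le\chi_{\{0\}}(a)$. Hence $f(a)\le f(b)$.

(2) Put $p=vv^*$ and $p^\perp=\unit-p$. For $\varepsilon>0$, let
\[ y=(1+\varepsilon)pxp+(1+\varepsilon^{-1})p^\perp xp^\perp,\qquad
   w=\varepsilon^{1/2}p-\varepsilon^{-1/2}p^\perp . \]
Then $y-x=wxw\ge0$. The operator $y$ commutes with $p$, and $v$ identifies its
restriction to $pK$ with $(1+\varepsilon)v^*xv$. So (1) gives
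\[ v^*f(x)v\le v^*f(y)v=f\bigl((1+\varepsilon)v^*xv\bigr). \]
As $\varepsilon\downarrow0$, we have $f((1+\varepsilon)t)\downarrow f(t)$ for
every $t\ge0$, including $t=0$. Hence the right-hand side tends strongly to
$f(v^*xv)$.
\end{proof}

\begin{example} \rm
The function $f=\chi_{(0,\infty)}$ satisfies the hypotheses of the lemma, and
$f(a)$ is the range projection of $a$. Thus range projections need no separate
treatment below.
\end{example}

\section{Monotone supercongruent maps as Borel functional calculus}
In this section we prove the theorem of Nagisa and Watatani. We shall use the
standard fact that an infinite-dimensional factor contains a unital copy of
$M_n(\mathbb C)$ for every $n$, because its unit is a sum of $n$ mutually
orthogonal equivalent projections; see \cite[Chapter 6]{K-R}.

\begin{theorem}[{\cite[Theorem 4.2]{N-W}}]\label{main}
For an infinite-dimensional factor $M\subset B(H)$ and a map
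$\varphi:M^+\to M^+$, the following two conditions are equivalent:
\begin{enumerate}
\item[$(1)$] The map $\varphi$ is both monotone and supercongruent.
\item[$(2)$] We have $\varphi(a)=f(a)$ for all $a\in M^+$, where
$f:[0,\infty)\to[0,\infty)$ is a Borel function which is continuous and operator
monotone on $(0,\infty)$ and satisfies $f(0)\le f(0+)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2): For $a,b\in M^+$ and a contraction $c\in M^+$, the two
hypotheses together say that
\begin{equation}\label{rule}
 cac\le b\quad\Longrightarrow\quad c\varphi(a)c\le\varphi(b).
\end{equation}

First we define $f$. Let $p\in M$ be a projection commuting with $a\in M^+$.
Then $pap\le a$, so $d=\varphi(a)-p\varphi(a)p$ is positive by \eqref{rule}.
Since $pdp=0$, we have $dp=0$, that is, $\varphi(a)p=p\varphi(a)p$. Taking
adjoints, we see that $p$ commutes with $\varphi(a)$. In particular
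$\varphi(t\unit)$ commutes with every projection of the factor $M$, so
$\varphi(t\unit)=f(t)\unit$ for some number $f(t)\ge0$. Monotonicity, and
\eqref{rule} with $c=q^{-1/2}\unit$, give
\begin{equation}\label{scalar}
 f(t)\le f(qt)\le qf(t)\qquad(t\ge0,\ q>1).
\end{equation}
Hence $f$ is continuous on $(0,\infty)$. By monotonicity it is also increasing
on $[0,\infty)$, so it is Borel and $f(0)\le f(0+)$.

Next we show that $\varphi(a)=f(a)$ for every $a\in M^+$. Fix $q>1$ and
partition $[0,\infty)$ into the sets
\[ \{0\}\qquad\text{and}\qquad[q^n,q^{n+1})\quad(n\in\mathbb Z). \]
Let $E$ be any one of them, let $t=\min E$, and let $p=\chi_E(a)$. Since
$E\subset[t,qt]$, we have $p(t\unit)p\le a$ and $pap\le qt\unit$. By
\eqref{rule} and \eqref{scalar},
\[ f(t)p\le\varphi(a)\qquad\text{and}\qquad
   p\varphi(a)p\le f(qt)\unit\le qf(t)\unit . \]
Compressing by $p$, which commutes with $\varphi(a)$, we obtain
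\[ f(t)p\le\varphi(a)p\le qf(t)p . \]
The operator $f(a)p$ lies between the same bounds, because
$f(t)\le f\le qf(t)$ on $E$. Therefore
\[ q^{-1}f(a)p\le\varphi(a)p\le qf(a)p . \]
As $E$ runs over the partition, the projections $p$ sum strongly to $\unit$.
Thus $q^{-1}f(a)\le\varphi(a)\le qf(a)$, and letting $q\downarrow1$ gives
$\varphi(a)=f(a)$.

Finally, $a\mapsto f(a)=\varphi(a)$ preserves order on the positive cone of a
unital copy of $M_n(\mathbb C)$ in $M$, for every $n$. So $f$ is operator
monotone on $(0,\infty)$.

(2) $\Rightarrow$ (1): The map $\varphi$ is monotone by Lemma \ref{jump}(1).
Let $a,c\in M^+$ with $c\le\unit$, and put $s=(\unit-c^2)^{1/2}$. Apply
Lemma \ref{jump}(2) to $x=a\oplus0$ and the isometry $v\xi=(c\xi,s\xi)$ from
$H$ to $H\oplus H$. We get
\[ cf(a)c\le cf(a)c+f(0)s^2=v^*f(x)v\le f(v^*xv)=f(cac). \]
Hence $\varphi$ is supercongruent.
\end{proof}

In \cite{N-W}, continuity and normality are obtained in the course of the
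proof. We have not needed them, but they are easily recovered afterwards.

\begin{corollary}[{\cite[Corollary 4.3]{N-W}}]
Every monotone supercongruent map $\varphi:M^+\to M^+$ on an
infinite-dimensional factor is concave and normal, and is norm continuous on
the invertible elements of $M^+$.
\end{corollary}
\begin{proof}
Let $f$ be as in Theorem \ref{main}. Norm continuity follows from the
continuity of $f$ on $(0,\infty)$. Concavity is Lemma \ref{jump}(2) for
$x=a\oplus b$ and $v\xi=(\sqrt\lambda\,\xi,\sqrt{1-\lambda}\,\xi)$.

Let $a_\nu\uparrow a$ in $M^+$, and put $b=\sup_\nu f(a_\nu)\le f(a)$. The
functions $g_n(t)=\min\{f(t),f(0)+nt\}$ are continuous on $[0,\infty)$ and
increase pointwise to $f$. We have $g_n(a_\nu)\le f(a_\nu)\le b$, and
$g_n(a_\nu)\to g_n(a)$ strongly for each $n$. So $g_n(a)\le b$, and letting
$n\to\infty$ gives $f(a)\le b$. Hence $\varphi$ is normal.
\end{proof}

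\begin{remark} \rm
(1) The proof of (1) $\Rightarrow$ (2) uses supercongruence only when $c$ is a
projection or a scalar. For a monotone map on an infinite-dimensional factor,
these two special cases therefore imply the general one.

(2) The dimension of $M$ enters only in showing that $f$ is operator monotone.
The identity $\varphi(a)=f(a)$ holds on every factor.
\end{remark}

\end{document}
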